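\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{MRT}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Out}{\textup{Out}}
\newcommand{\Fix}{\textup{Fix}}

\title{Asymmetry of Deformation Spaces of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Algom-Kfir and Bestvina proved that the Lipschitz metric on Outer space is quasi-symmetric up to an invariant potential. We determine all irreducible deformation spaces of trees with this property, for arbitrary finitely generated groups and arbitrary edge stabilizers: they are the finite dimensional ones. On such a space $\X$ the best multiplicative constant lies between $\dim\X$ and $2\dim\X+3$. The lower bound is attained for all free products, and the coefficient $2$ is optimal. As an application, we extend the Handel--Mosher inequality to automorphisms of finite dimensional deformation spaces.
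\end{abstract}

\section{Introduction}

Culler--Vogtmann's Outer space \cite{CV} is one of a large family of spaces of group actions on trees, the deformation spaces of Forester \cite{Fo} and Guirardel--Levitt \cite{GL}. Other members come from free products, virtually free groups, generalized Baumslag--Solitar groups and JSJ decompositions. The Lipschitz metric $d$, studied on Outer space by Francaviglia--Martino \cite{FM}, was extended to deformation spaces by Meinert \cite{Me}.

The metric $d$ is not symmetric. On Outer space, Algom-Kfir and Bestvina \cite{AB} found an invariant, continuous, piecewise analytic function $\Psi$ and a constant $A\geq0$ such that
\begin{equation}\label{main}
d(y,x)\leq A\,d(x,y)+\Psi(y)-\Psi(x)\qquad\text{for all }x,y.
\end{equation}
(We absorb their second constant into $\Psi$.) In rank $n$ their $A$ has order $8^n$. Syrigos \cite{Sy} adapted their construction to the outer space of a free product. In both cases the edge stabilizers are trivial. In this paper we make no assumption on the stabilizers, and we show that the dimension controls both the existence of $\Psi$ and the size of $A$.

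\begin{MRT}
Let $\X$ be an irreducible projectivized deformation space of a finitely generated group.
\begin{enumerate}[(i)]
\item If $\dim\X<\infty$, there is an $\Out(\X)$-invariant, continuous, piecewise analytic function $\Psi:\X\to\R$ satisfying (\ref{main}) with $A=2\dim\X+3$.
\item If $A<\dim\X$, no function satisfies (\ref{main}). In particular, (\ref{main}) always fails when $\dim\X=\infty$.
\item If there are no proper inclusions among the edge stabilizers of trees in $\X$, then $\dim\X<\infty$ and (i) holds with $A=\dim\X$.
\item For every $\delta>0$ there are deformation spaces of virtually free groups, of arbitrarily large finite dimension, on which (\ref{main}) forces $A\geq(2-\delta)\dim\X$.
\end{enumerate}
\end{MRT}

For instance, the best constant for the outer space of $G_1*\dots*G_k*F_n$ is $3n+2k-4$ (Corollary \ref{freeprod}). Outside case (iii) we do not find the exact constant of each individual space. As applications, we extend the inequality of Handel and Mosher \cite{HM} between the stretch factors of an automorphism and of its inverse (Theorem \ref{HMthm}), and we bound the asymmetry in the thick part (Theorem \ref{thick}).

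The function in \cite{AB} is built from homology classes in double covers. Ours is built from a minimization over subgraphs, in the manner of the canonical polygon of a lattice \cite{Gr}, with one minimization for each position an edge group can occupy in a chain of subgroups. For (iii) we use instead the characteristic function of a convex cone \cite{Vi}.

\subsection{Deformation spaces}

Let $G$ be a finitely generated group. A {\it tree} is a metric simplicial tree $T$ with an isometric action of $G$, without inversions and with finite quotient graph of groups $\Gamma=T/G$. We write $G_v,G_e$ for stabilizers and $\ell_T(g)$ for translation length. A subgroup is {\it elliptic} if it fixes a point. The tree is {\it irreducible} if some two hyperbolic elements have hyperbolic commutator. Between groups, $<$ denotes proper inclusion.

Fix an irreducible tree and a family $\A$ of subgroups that contains its edge stabilizers and is closed under conjugation and under taking subgroups (for example, all subgroups). The {\it deformation space} $\D$ consists of the minimal trees with the same elliptic subgroups and with edge stabilizers in $\A$, up to equivariant isometry \cite{GL}. Its projectivization $\X$ is identified with the set of $T\in\D$ for which $\Gamma$ has total length $1$. The subgroup of $\Out(G)$ preserving $\X$ is denoted $\Out(\X)$. Without changing $\D$, we assume that $\A$ consists exactly of the subgroups that fix an edge in some tree of $\D$. Then $\A$ is $\Out(\X)$-invariant.

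A half-edge of $e$ at $v$ is {\it full} if $G_e\to G_v$ is onto. Minimality means that no vertex of valence one in $\Gamma$ has a full half-edge. A vertex of valence two with both half-edges full is {\it redundant}. Let $N$ be the supremum of the number of edges of $\Gamma$, over all $T\in\D$ without redundant vertices. Varying the edge lengths decomposes $\X$ into open simplices, and $\dim\X=N-1$.

We use three standard moves, none of which changes the elliptic subgroups \cite{Fo,GL}. One may {\it collapse} an edge of $\Gamma$ that has a full half-edge and is not a loop, and these are the only edges whose collapse preserves the elliptic subgroups. The inverse move is an {\it expansion}. Finally, if $e=[u,v]$ is an edge of $T$, $G_e$ fixes a vertex $w$, and $[v,w]$ contains no translate of $e$, one may {\it slide} the half-edge of $e$ equivariantly from $v$ to $w$.

If $e$ is incident to $w$ and $G_e<H_1<\dots<H_k\leq G_w$, then $k$ expansions place between $e$ and $w$ a path with edge groups $H_1,\dots,H_k$. We call this {\it inserting a chain}.

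\subsection{Lipschitz metric on $\D$}

For $T,T'\in\D$ let $d(T,T')$ be the infimum of the logarithms of the Lipschitz constants of equivariant maps $T\to T'$. It satisfies the triangle inequality and is nonnegative on $\X$.

\begin{prop}[Meinert \cite{Me}]\label{meinert}
For all $T,T'\in\D$,
\[ d(T,T')=\log\,\sup\Big\{\frac{\ell_{T'}(g)}{\ell_T(g)}\ \Big|\ g\text{ hyperbolic}\Big\}. \]
\end{prop}

\subsection{Asymmetry and potentials}

Edge stabilizers create asymmetry that cannot be seen in the quotient metric graph. The first example is a variant of one in \cite{Me}.

\begin{example}\label{ex1}
Let $G=\Z/3*\Z/4$. Let $x_t$ have as quotient a path of two edges: one of length $t$ with trivial group, starting at $\Z/3$, followed by one of length $1-t$ with group $\Z/2$. For $t'<t$, folding gives $d(x_t,x_{t'})=0$, while $d(x_{t'},x_t)=\log(t/t')$.
\end{example}

\begin{example}
Let $G=\langle a,t\mid tat^{-1}=a^2\rangle*\langle z\rangle$, and let $x$ have as quotient a rose with two petals of equal length and vertex group $\langle a\rangle$. Pushing the Bass--Serre tree of the first factor one edge towards its fixed end induces a $1$-Lipschitz map $x\to y$. Here $y$ is the image of $x$ under an automorphism that fixes $a,t$ and conjugates $z$. The element $t^{-1}atz$ is three times as long in $x$ as in $y$. So $d(x,y)=0<d(y,x)$, and no invariant $\Psi$ satisfies (\ref{main}).
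\end{example}

It is convenient to restate (\ref{main}) without normalizing.

\begin{definition}
A function $\Phi:\D\to\R$ is a {\it potential of degree $\nu$} if $\Phi(\lambda T)=\Phi(T)+\nu\log\lambda$ for all $\lambda>0$, and whenever $\ell_{T'}\leq\ell_T$,
\begin{equation}\label{P}
\Phi(T)-\Phi(T')\geq\log\frac{\ell_T(g)}{\ell_{T'}(g)}\qquad\text{for every hyperbolic }g.
\end{equation}
\end{definition}

Taking $T'=T/2$ shows that $\nu\geq1$.

\begin{lemma}\label{dictionary}
A function $\Psi:\X\to\R$ satisfies (\ref{main}) if and only if the formula $\Phi(\lambda x)=-\Psi(x)+(A+1)\log\lambda$ defines a potential. Every potential of degree $\nu$ satisfies
\begin{equation}\label{lip}
\Phi(T')-\Phi(T)\leq\nu\,d(T,T'),
\end{equation}
and in particular is continuous.
\end{lemma}

\begin{proof}
The inequality $d(T',T)\leq A\,d(T,T')+\Phi(T)-\Phi(T')$ is unaffected by rescaling $T$ or $T'$, and on $\X$ it is (\ref{main}). It implies (\ref{P}) by Proposition \ref{meinert}, since $A\geq0$. It follows from (\ref{P}) by rescaling so that $d(T,T')=0$. For (\ref{lip}), apply (\ref{P}) to $T$ and $e^{-d(T,T')}T'$.
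\end{proof}

\subsection{Circuits and levels}

An edge path in $\Gamma$ is {\it reduced} if it backtracks only on arriving along a half-edge that is not full. A {\it circuit} is a cyclically reduced closed path. The circuits are exactly the projections of periods of axes of hyperbolic elements.

The {\it level} $c(H)$ of a group $H\in\A$ is the supremum of the lengths $k$ of chains $H=H_1<\dots<H_k$ in $\A$. Elliptic groups outside $\A$ have level $0$. The level of an edge or a vertex is that of its stabilizer. The {\it height} $h$ of $\D$ is the supremum of the levels of edges of trees in $\D$. The hypothesis in part (iii) of the Main Theorem says that $h=1$.

When $h<\infty$, an edge $e$ incident to $v$ has $c(e)\geq c(v)$, with equality exactly when the half-edge is full.

\section{Folds}

In this section and the next we assume that $h<\infty$. Let $\D^+$ be the set of trees, minimal or not, that have the given elliptic subgroups and whose edges have levels between $1$ and $h$.

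Let $e_1=[v,u_1]$ and $e_2=[v,u_2]$ be distinct edges of $T\in\D^+$ of the same length $\eps$, with $u_1,u_2$ outside the orbit of $v$. Put $K=G_{e_1}$. Identifying $e_1$ with $e_2$ equivariantly gives a tree $T'$ \cite{BF}. We call $T\to T'$ a {\it fold} if $T'\in\D^+$ and either
\begin{itemize}
\item (type I) $e_1,e_2$ lie in different orbits and $G_{e_2}=K$, or
\item (type II) $e_2=ae_1$ for some $a\in G_v$.
\end{itemize}

\begin{lemma}\label{foldshape}
\begin{enumerate}[(i)]
\item In type I, $u_1,u_2$ lie in different orbits and, after renumbering, $G_{u_2}=K$. Thus $\Gamma'$ is obtained by identifying $e_2,u_2$ with $e_1,u_1$, which keep their groups.
\item In type II, $G_{u_1}=K$. Thus $\Gamma'$ is $\Gamma$ with the groups of $e_1$ and $u_1$ enlarged to $\langle K,a\rangle$.
\item Suppose the axis of $g$ contains, per period, $n$ pairs of consecutive edges that are identified by the fold. Then $\ell_{T'}(g)=\ell_T(g)-2n\eps$.
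\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer $H$ of the common image of $u_1$ and $u_2$ fixes a vertex $p$ of $T$. In type I we may assume that $[u_2,p]$ contains $e_2$, and then $G_{u_2}=K$. An element taking $u_1$ to $u_2$ would lie in $H$. Being elliptic, it would fix the midpoint $v$ and take $e_1$ to $e_2$, which is excluded. In type II, $a\in H$ fixes $[v,p]$ but not $e_1$, so $[u_1,p]$ contains $e_1$ and $G_{u_1}=K$.

Two edges are identified only if they share a vertex in the orbit of $v$. So the pairs in (iii) are disjoint, and once they are cancelled there is no further cancellation.
\end{proof}

The next lemma is a version of Stallings' factorization \cite{St,BF}. Finite height replaces the usual assumption that edge groups are finitely generated.

\begin{lemma}\label{factor}
Let $T,T'\in\D$ have rational edge lengths, with $d(T,T')<0$. Then a finite sequence of folds leads from a subdivision of $T$ to a tree whose minimal subtree is $T'$.
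\end{lemma}

\begin{proof}
Take an equivariant map $f:T\to T'$ that is linear on edges with slopes less than $1$. We may assume that vertices go to rational points. For each orbit of edges $e=[x,y]$ of $T$, attach to $T'$ at $f(x)$, equivariantly, a segment of length $(|e|-|f(e)|)/2$ with stabilizer $G_e$. Call the result $T''$. Redefine $f$ on $e$ to run at unit speed out and back along this segment, and then along $[f(x),f(y)]$.

After subdividing into edges of a suitable common length, $f:T\to T''$ is onto and sends edges to edges. Subdividing once more, the vertices of $T''$ have an invariant proper $2$-coloring, which we pull back by $f$.

If $f$ is not injective, it identifies two adjacent edges. If these can be chosen in one orbit, fold them; by the coloring this is of type II. Otherwise fold any such pair $e_1,e_2$. For $b\in G_{e_1}$ we have $f(be_2)=f(e_2)$, so $be_2=e_2$. By symmetry the two stabilizers agree, and this is of type I.

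The map $f$ factors through the new tree, which therefore lies in $\D^+$, and we repeat. By Lemma \ref{foldshape} the sum of the levels of the edges of the quotient drops at every step, so the process ends.
\end{proof}

\section{A potential}\label{sec:potential}

For $1\leq i\leq h$ let $Y_i\subset\Gamma$ be the subgraph formed by the vertices and edges of level less than $i$.

Let $K$ be an edge stabilizer. On the set of elliptic groups that properly contain $K$, consider the equivalence relation generated by inclusion. Its classes are the {\it sides} of $K$. The level of a side is the largest level of its members. A non-full half-edge of $\Gamma$, lifted to an edge $e$ at a vertex $v$, determines the side of $G_e$ containing $G_v$. The pair consisting of $G_e$ and this side is well defined up to conjugacy.

Form a graph $\Lambda$ with the same edges as $\Gamma$, as follows. Full half-edges stay attached to their vertices. A non-full half-edge is attached instead to a {\it marked} vertex, of which there is one for each conjugacy class of pairs as above. Isolated vertices are discarded. Let $\Lambda_i$ be obtained from $\Lambda$ by deleting the edges of level less than $i$ and identifying all marked vertices of level at least $i$ to one vertex $*$.

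For a subgraph $Z\subset\Gamma$, let $\beta_i(Z)$ be the first Betti number of the subgraph of $\Lambda_i$ formed by the edges that lie in $Z$. Put
\begin{gather*}
\kappa_i(Z)=\beta_i(Z)-\chi(Z),\\
m_i=\kappa_i(\Gamma)-\kappa_i(Y_i)=\beta_i(\Gamma)+\chi(Y_i)-\chi(\Gamma),\qquad M=\sum_{i=1}^h m_i .
\end{gather*}
Writing $|\cdot|$ for total length, define for $s>0$
\begin{equation}\label{F}
F_i(T,s)=\min_{Y_i\subset Z\subset\Gamma}\Big\{\,|Z\setminus Y_i|+s\big(\kappa_i(\Gamma)-\kappa_i(Z)\big)\Big\}.
\end{equation}

Suppose a vertex $p\notin Y_i$ is isolated in $Z$, or has valence one in $Z$ with a full half-edge. Removing $p$, together with its edge, neither decreases $\kappa_i(Z)$ nor increases the length. It follows that $F_i$ is unchanged by subdividing $\Gamma$ or by attaching a terminal edge that is full at its free end. The same is true of $\chi(\Gamma)$, $\chi(Y_i)$ and $\beta_i(\Gamma)$. So all of these depend only on the minimal subtree, as a point of $\D$.

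\begin{lemma}\label{monotone}
A fold $T\to T'$ preserves $\chi(\Gamma)$, $\chi(Y_i)$ and $\beta_i(\Gamma)$. If $Y_i\subset Z\subset\Gamma$ and $Z'$ is the union of $Y_i'$ with the image of $Z$, then $\kappa_i(Z')\geq\kappa_i(Z)$. Consequently $F_i(T',s)\leq F_i(T,s)$.
\end{lemma}

\begin{proof}
We use Lemma \ref{foldshape}. In type I, $Y_i'$ is the image of $Y_i$, and $Y_i$ contains either both of $e_1,e_2$ or neither of $e_2,u_2$. So $\chi(\Gamma)$ and $\chi(Y_i)$ are preserved, and $\chi(Z')\leq\chi(Z)$. In $\Lambda$ the edges $e_1,e_2$ have the same initial vertex, and $e_2$ ends at the unmarked vertex $u_2$, which is not on $e_1$. The full half-edges at $u_2$ become attached to the terminal vertex of $e_1$ in $\Lambda$. The non-full ones keep their sides, since the vertex group only grows. Hence $\Lambda_i\to\Lambda'_i$ is either an isomorphism or a fold of two edges with distinct terminal vertices. It is a homotopy equivalence, which gives the claims about $\beta_i$.

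In type II the graph $\Gamma$ is unchanged. Either $Y_i'=Y_i$, or $v\in Y_i$ and $Y_i'$ is obtained by adding $e_1$ and $u_1$. This gives the claims about $\chi$. In $\Lambda$ the edge $e_1$ joins a marked vertex to $u_1$. The other full half-edges at $u_1$ become attached to that marked vertex, because $\langle K,a\rangle\leq G_v$, and the non-full ones keep their sides. So $\Lambda'$ is obtained by collapsing $e_1$ and adding an edge with a free end. Deleting $e_1$ from a cycle therefore identifies $H_1(\Lambda_i)$ with $H_1(\Lambda_i')$, and the claims about $\beta_i$ follow.
\end{proof}

By Lemma \ref{factor}, the numbers $\chi(\Gamma)$, $\chi(Y_i)$ and $m_i$ are constant on $\D^+$.

We have $\kappa_i(Z)\leq\kappa_i(\Gamma)$ for every $Z$ in (\ref{F}). This is clear if $Z\neq\emptyset$. If $Z=Y_i=\emptyset$, take $T$ minimal. The edges of largest level then form a subgraph of $\Lambda_i$ in which only $*$ can have valence one, so $\beta_i(\Gamma)\geq1\geq\chi(\Gamma)$.

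Thus $F_i(T,\cdot)$ is concave and piecewise linear, tends to $0$ at $0$, and has integer slopes decreasing from $m_i$ to $0$. So there are positive numbers $s_{ij}$, unique up to order, with
\[ F_i(T,s)=\sum_{j=1}^{m_i}\min\{s,s_{ij}\}. \]
They are the positive slopes of the lower convex hull of the points $(\kappa_i(Z),|Z\setminus Y_i|)$, counted with multiplicity. In increasing order, they are continuous, piecewise linear, homogeneous functions of the edge lengths.

\begin{definition}\label{defPhi}
Let $\displaystyle\Phi(T)=2\sum_{i=1}^h\sum_{j=1}^{m_i}\log s_{ij}$.
\end{definition}

This function is $\Out(\X)$-invariant and piecewise analytic. Since $\int_0^\infty(\min\{s,a\}-\min\{s,b\})s^{-2}ds=\log(a/b)$, we have
\begin{equation}\label{integral}
\Phi(T)-\Phi(T')=2\sum_{i=1}^h\int_0^\infty\big(F_i(T,s)-F_i(T',s)\big)\frac{ds}{s^2}.
\end{equation}

The following is the key estimate.

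\begin{lemma}\label{key}
Suppose a circuit of length $L$ crosses an edge $e$ of level $i$ exactly $k\geq1$ times. If $s>L/k$, then every $Z$ realizing the minimum in (\ref{F}) contains $e$.
\end{lemma}

\begin{proof}
Put $\rho=L/k$ and suppose that $Z$ does not contain $e$. We may subdivide freely. It suffices to enlarge $Z$ so that $\kappa_i$ rises by some $\Delta\geq1$ and the length rises by at most $\rho\Delta$.

Let $p$ be the midpoint of $e$, and cut the circuit at its visits to $p$ into $k$ {\it returns}. The number of returns that leave and come back along one given half of $e$ is the same for both halves. By averaging, one of the following holds.
\begin{enumerate}[(a)]
\item Some return of length at most $\rho$ leaves along one half of $e$ and comes back along the other.
\item There are two returns of total length at most $2\rho$, one for each half of $e$, each leaving and coming back along its own half.
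\end{enumerate}

Start with $W=Z\cup\{p\}$. This lowers $\kappa_i$ by one. A {\it walk} follows a return from $p$, starting along a half of $e$ not yet in $W$. It stops as soon as it reaches $W$, revisits a point, or arrives along a non-full half-edge. Since all earlier arrivals are full, the levels of its edges are nondecreasing, starting from $i$.

Adding a walk to $W$ raises $\kappa_i$ by at least one. Indeed, if it stops in $W$ or at a visited point, then $\chi$ drops by one. Otherwise $\chi$ is unchanged, and the walk makes a non-full arrival at a vertex outside $Y_i$. So its last edge has level greater than $i$. Its maximal terminal arc of constant level is then full at its interior vertices and non-full at both extremities, which lie outside $Y_i$. This arc is a new cycle through $*$ in $\Lambda_i$.

In case (a), add the walk along the return and then the walk along its reverse. They occupy non-overlapping parts of the return, so the added length is at most $\rho$, and $\Delta\geq1$. The second walk is unavailable only if the first is the whole return. In that event the return is an embedded circle of level $i$ with all half-edges full. It lowers $\chi$ and raises $\beta_i$, so again $\Delta\geq1$.

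In case (b), treat the two returns in turn; neither enters the other's half of $e$. Let the return have length $r$ and midpoint $q$. If the walk along it or along its reverse stops within distance $r/2$, add that walk. Otherwise the two halves of the return are embedded arcs from $p$ to $q$ that meet $W$ only in $p$ and make only full arrivals. Their last edges differ, since the return cannot backtrack at $q$. Add both arcs. Then $\chi$ drops. Also, their maximal terminal arcs of level $c(q)$ are distinct embedded paths to $q$ in $\Lambda_i$. Both start at $p$ if $c(q)=i$, and both start at $*$ if $c(q)>i$. So $\beta_i$ rises as well, and we gain at least $2$ for length at most $r$.

If both returns fall under the first alternative, then $\Delta\geq1$ and the added length is at most $\rho$. If not, then $\Delta\geq2$ and the added length is at most $2\rho$.
\end{proof}

\begin{theorem}\label{upper}
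If $h<\infty$, then $\Phi$ is a potential of degree $2M$.
\end{theorem}

\begin{proof}
Consider first a fold $T\to T'$, with $e_1$ of level $i$, and let $g$ and $n$ be as in Lemma \ref{foldshape}(iii). All integrands in (\ref{integral}) are nonnegative by Lemma \ref{monotone}, which proves (\ref{P}) if $n=0$.

If $n>0$ and $s>\ell_T(g)/n$, a minimizer $Z$ for $F_i(T,s)$ contains the images of $e_1$ and $e_2$, by Lemma \ref{key}. In type I these two edges are identified. In type II the level of $e_1$ drops, so it becomes part of $Y_i'$. In both cases $F_i(T',s)\leq F_i(T,s)-\eps$. Hence
\[ \Phi(T)-\Phi(T')\geq\frac{2n\eps}{\ell_T(g)}=\frac{\ell_T(g)-\ell_{T'}(g)}{\ell_T(g)}. \]
Cutting $e_1,e_2$ into $k$ equal pieces expresses the fold as a composition of $k$ folds, each shortening $g$ by $2n\eps/k$. Apply the inequality to each of them, add, and let $k\to\infty$. The Riemann sums converge to $\log(\ell_T(g)/\ell_{T'}(g))$, so (\ref{P}) holds for folds.

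By Lemma \ref{factor}, it holds when $T,T'$ are rational and $d(T,T')<0$. The general case follows from continuity in the edge lengths.
\end{proof}

\section{Height and dimension}

We now compare $h$ and $M$ with $N$. The special role of edge groups that are properly contained in a conjugate is familiar from the theory of ascending deformation spaces \cite[Section 7]{GL}.

\begin{prop}\label{infinite}
Suppose $h=\infty$. Then for every $k$ there is $T\in\D$, with edges $e_1,\dots,e_k$ of $\Gamma$, such that for each $j$ some circuit crosses $e_j$ and none of $e_{j+1},\dots,e_k$. In particular $N=\infty$.
\end{prop}

\begin{proof}
Note that $G$ is not an ascending HNN extension of an elliptic group, since all commutators would then be elliptic.

Let $e=[u,v]$ be an edge of a tree in $\D$. Call a chain $G_e=H_1<\dots<H_{k+1}$ in $\A$ {\it accessible} if $H_{k+1}$ fixes a vertex $w$ such that $[v,w]$ contains no translate of $e$. Given such a chain, slide $e$ to $w$ and insert $H_2,\dots,H_k$, obtaining a path $e=e_1,\dots,e_k$.

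Let $Q$ be the stabilizer of the component containing $u$ in the complement of the open translates of $e$ in the original tree. Then $Q\neq G_e$: this follows from minimality if $e$ separates $\Gamma$, and from the opening remark if it does not. Choose $q\in Q\setminus H_1$ and $a_j\in H_{j+1}\setminus H_j$. After collapsing all orbits other than those of $e_1,\dots,e_k$, the bridge between the fixed sets of $q$ and $a_j$ is $e_1\cdots e_j$. So the elements $qa_j$ give the required circuits in the minimal subtree. It remains to find arbitrarily long accessible chains.

Suppose first that no edge stabilizer is properly contained in a conjugate. Take any chain starting at an edge stabilizer $G_e$, and a vertex $w$ fixed by its largest group. The last translate of $e$ on the way from $e$ to $w$ has stabilizer containing $G_e$, hence equal to $G_e$. So the chain is accessible from that translate.

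Otherwise there are edges $e=[u,v]$ and $ge$ in some tree of $\D$ with $K=G_e<gKg^{-1}$. Choose them as close as possible, with $v$ the endpoint facing $ge$. The segment between them is fixed by $K$, and it contains no translate of $e$, which would give a closer pair. If this segment is $[v,gv]$, then all the chains $K<gKg^{-1}<\dots<g^kKg^{-k}$ are accessible, with $w=g^kv$.

If the segment is $[v,gu]$, slide $e$ so that it becomes $[u,gu]$. Expand $u$ to an edge $f=[u,u']$ with $G_f=G_{u'}=K$, moving the half-edges of $e$ and $g^{-1}e$ from $u$ to $u'$. The edge $f$ lies in the minimal subtree, for otherwise $G=\langle K,g\rangle$ would be an ascending HNN extension of $K$. The same chains are now accessible from $f$, with $w=g^ku'$.
\end{proof}

\begin{prop}\label{finite}
If $h<\infty$, then $N<\infty$ and $M\leq N+1$.
\end{prop}

\begin{proof}
The quantity
\begin{equation}\label{euler}
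\sum_{i=1}^h\big(\chi(Y_i)-\chi(\Gamma)\big)=\sum_e c(e)-\sum_v c(v)
\end{equation}
is constant on $\D$. Twice this quantity is the sum over the vertices $v$ of $\sum_{e\ni v}c(e)-2c(v)$, where the inner sum is over half-edges. A nonredundant vertex of valence at least two contributes at least $1$. The group of a vertex of valence one fixes no edge, so it is maximal elliptic and has level at most $1$; such a vertex contributes at least $0$. Distinct vertices of valence one have nonconjugate groups, each of which is a vertex group of every tree in $\D$. So the number of vertices is bounded. Since $\chi(\Gamma)$ is constant, $N<\infty$.

To compute $M$, collapse edges until no collapse is possible. An edge with a full half-edge is now a loop, and by comparing levels both its half-edges are full. So stabilizers are constant on $\Fix(G_v)$ for each vertex $v$. Hence all vertex groups are maximal elliptic and have level at most $1$.

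Let $K$ be the stabilizer of an edge with no full half-edge. The sides of $K$ correspond bijectively to the components of the complement, in $\Fix(K)$, of the open edges with stabilizer $K$. Therefore the edges whose groups are conjugate to $K$ form a connected subgraph $\Lambda_K$ of $\Lambda$ in which every side of $K$ is represented. One of its vertices, $\sigma_K$, has level $c(K)-1$.

A half-edge can slide within its component, and then across an edge of another orbit with stabilizer $K$. So every slide of one edge of $\Lambda_K$ over another is realized in the tree. We may thus assume that each edge $e$ of $\Lambda_K$ either is a loop at $\sigma_K$, or joins $\sigma_K$ to a vertex of valence one, whose level we call $\mu(e)$.

A loop of $\Lambda$ contributes to $\beta_i(\Gamma)$ when $i\leq c(e)$, and any other edge contributes when $i\leq\mu(e)$. With (\ref{euler}), this gives
\[ M=\sum_{\text{loops of }\Lambda}2c(e)+\sum_{\text{other edges}}\big(c(e)+\mu(e)\big)-\sum_v c(v). \]

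For each marked vertex, of level $\mu$ say, choose a chain of $\mu$ groups of $\A$ in that side, and a vertex of the corresponding component that they fix. Slide all half-edges with this side to that vertex. When all slides are done, insert the chosen chain at each of these half-edges. An edge that is not a loop of $\Lambda$ becomes a path of $c(e)+\mu(e)$ edges. A loop of $\Lambda$ becomes a path of $2c(e)-1$ edges, whose outer half-edges have lifts with the same vertex and the same stabilizer. Identifying short initial segments of these lifts creates one more edge, a {\it stem}.

We now have $M+\sum_vc(v)$ edges. Only an old vertex of level $1$ can be redundant, or have valence one with a full half-edge. Removing such a vertex costs one edge. It creates no further vertex of either kind, unless the deleted edge is a stem. That happens only if the graph was a single loop, and then it costs one more edge. So $N\geq M-1$.
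\end{proof}

\section{Spaces of height one}

When $h=1$ there is a potential of smaller degree. It comes from the characteristic function of a cone \cite{Vi}, whose logarithm is the universal barrier of convex optimization \cite{NN}. Volumes of regions cut out by triangle inequalities on a trivalent graph appear in \cite{JW}, and closely related functions of metric ribbon graphs are studied in \cite{BCDGW}.

\begin{theorem}\label{heightone}
If $h=1$, there is an invariant, piecewise analytic potential of degree at most $N$.
\end{theorem}

\begin{proof}
Let $T\in\D$ have no redundant vertices. At each vertex of $\Gamma$ either all half-edges are full or none is, so the unmarked vertices of $\Lambda$ have valence at least three. Replace each of them by a trivalent tree. Replace each marked vertex of valence at least two by a trivalent tree with one extra terminal edge, whose free end is marked. Give the new edges length $0$, and call the result a {\it resolution}.

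The groups in a side lie outside $\A$, so they all fix the same unique vertex. Hence the half-edges at any vertex of $\Lambda$ have lifts with a common vertex and stabilizer, and the resolution is realized by expansions of $T$. In particular it has $\nu\leq N$ edges.

Let $\ell\in\R^\nu$ be the vector of edge lengths. Let $\C\subset\R^\nu_{\geq0}$ be the cone of edge weights that satisfy the triangle inequalities at every trivalent vertex. Put
\[ I(\ell)=\int_\C e^{-\ell\cdot x}\,dx,\qquad \Phi_1(T)=-\log I(\ell). \]
The integral is positive, since $(1,\dots,1)$ is interior to $\C$. It is finite, since on $\C$ the weights of the new edges are bounded by sums of weights of old edges.

Any two resolutions are related by Whitehead moves on edges of length $0$. Suppose the four half-edges adjacent to such an edge have weights $x_1,\dots,x_4$, with sum $S$. The weight of the edge ranges from $\max\{|x_1-x_2|,|x_3-x_4|\}$ to $\min\{x_1+x_2,x_3+x_4\}$. The length of this range is the positive part of $\min_j\min\{2x_j,S-2x_j\}$, which is symmetric in the $x_j$. By Fubini's theorem, $\Phi_1$ does not depend on the resolution. So it is invariant, and it is analytic on each open simplex.

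A collapse within $\D$ collapses a non-loop edge of $\Lambda$ with an unmarked endpoint. So a resolution of $T$, with that length set to $0$, is a resolution of the collapsed tree.

Extend $\Phi_1$ to $\D^+$ by passing to minimal subtrees, and consider a fold $T\to T'$. It has type I because $h=1$. It leaves the minimal subtree unchanged unless both $e_1$ and $e_2$ lie in it, so we may assume that $T$ is minimal. If $v$ is redundant, the effect on minimal subtrees is to shorten one unsubdivided edge, possibly to length $0$. If not, choose a resolution in which $e_1,e_2$ meet at a trivalent vertex, with third half-edge $e_3$. The fold subtracts $\eps$ from the lengths at $e_1$ and $e_2$ and adds $\eps$ at $e_3$.

In both cases $T$ and $T'$ are given by length vectors $\ell,\ell'$ on the same resolution, and $\ell'\cdot x\leq\ell\cdot x$ on $\C$. In particular $\nu$ is constant, by Lemma \ref{factor}.

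The crossing numbers of a hyperbolic element $g$ in the expanded tree form a nonzero vector $\gamma\in\C$, with $\ell\cdot\gamma=\ell_T(g)$ and $\ell'\cdot\gamma=\ell_{T'}(g)$. Each line parallel to $\gamma$ that meets $\C$ does so in a ray $y+\R_{\geq0}\gamma$ with $y\in\C$. Integrating along these rays first gives
\[ (\ell\cdot\gamma)\,I(\ell)=\int e^{-\ell\cdot y}\,dy\leq\int e^{-\ell'\cdot y}\,dy=(\ell'\cdot\gamma)\,I(\ell'), \]
where $dy$ is the quotient measure on the set of rays. This is (\ref{P}) for the fold. We conclude as in Theorem \ref{upper}.
\end{proof}

\section{Shrinking edges}

In this section $\Phi$ is an arbitrary potential of degree $\nu$. We bound $\nu$ from below by shortening long edges one at a time.

Let $e$ be an edge of $\Gamma$ and $E$ a set of other edges. Say that $e$ {\it has weight $1$ relative to $E$} if some circuit crosses $e$ and avoids $E$. Say that it {\it has weight $2$ relative to $E$} if both of the following hold.
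\begin{itemize}
\item Some endpoint $u$ of $e$ is trivalent, with full half-edges belonging to three distinct edges $e,a,b$.
\item There are circuits $\alpha_a,\alpha_b$ that cross $e$ and avoid $E$, such that at $u$ the circuit $\alpha_a$ never turns between $e$ and $b$, and $\alpha_b$ never turns between $e$ and $a$.
\end{itemize}

\begin{lemma}\label{shrink}
Let $e$ have weight $w$ relative to $E$. Give $e$ an integer length $L$, the edges of $E$ any lengths $\geq1$, and all other edges length $1$. Then shortening $e$ to length $1$ decreases $\Phi$ by at least $w\log L-O(1)$, where the error is independent of the lengths.
\end{lemma}

\begin{proof}
For $w=1$ this follows directly from (\ref{P}). For $w=2$, we pass from $|e|=t$ to $|e|=t-1$ in two steps. First change the lengths of $(e,a,b)$ by $(-\frac12,-\frac12,\frac12)$, and then by $(-\frac12,\frac12,-\frac12)$. Crossing numbers satisfy the triangle inequalities at $u$, so neither step lengthens any circuit.

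If $\alpha_a$ crosses $e$ exactly $k$ times, its length is at most $k(t+C)$ for a constant $C$, and the first step shortens it by $k$. The same holds for $\alpha_b$ and the second step. By (\ref{P}), $\Phi$ drops by at least $2/(t+C)$. Now sum over $t=2,\dots,L$.
\end{proof}

\begin{cor}\label{sumweights}
If $e_j$ has weight $w_j$ relative to $\{e_{j+1},\dots,e_k\}$ for $j=1,\dots,k$, then $\nu\geq w_1+\dots+w_k$.
\end{cor}

\begin{proof}
Give the $e_j$ length $L$ and the other edges length $1$, and shorten $e_1,\dots,e_k$ in order. The initial metric is at most $L$ times the final one, so the total drop of $\Phi$ is at most $\nu\log L$. Let $L\to\infty$.
\end{proof}

\begin{theorem}\label{lower}
Every potential has degree at least $N$. In particular there is no potential if $N=\infty$.
\end{theorem}

\begin{proof}
If $h=\infty$, use Proposition \ref{infinite} and Corollary \ref{sumweights}. Otherwise $N<\infty$, and we take $\Gamma$ with $N$ edges and no redundant vertex.

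Call a vertex {\it plain} if it is trivalent with all half-edges full. A vertex with a full half-edge is either plain, or has valence two and exactly one full half-edge, since otherwise an expansion would increase the number of edges. In each component of the subgraph spanned by the plain vertices, collapse a maximal tree. Then expand back to a trivalent graph in which the two half-edges of each resulting loop share a vertex. After this, every {\it full circle} (an embedded circle with all half-edges full) is a single edge.

A subgraph $\Sigma$ is a {\it core} if it has no isolated vertex, and no vertex of valence one with a full half-edge. Its {\it branches} are the edges obtained by erasing the vertices that are redundant in $\Sigma$; a component that is a full circle counts as one branch. Let $n(\Sigma)$ be the number of branches, so that $n(\Gamma)=N$.

In a component of a core that is not a full circle one can {\it turn around}: every half-edge starts a reduced path that ends by coming back along that half-edge. Indeed, proceed until the first non-full arrival or repeated vertex, and then go back. This fails only if we have traced a full circle through the starting point. In that case some other edge leaves the circle. We follow it in the same way, and return along the circle in the opposite direction.

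We claim that every nonempty core $\Sigma$ has a branch $B$ and an edge $e\subset B$ with the following property. Removing $B$, along with any vertices left isolated, gives a core $\Sigma'$, and $e$ has weight $n(\Sigma)-n(\Sigma')$ relative to the edges outside $\Sigma$. Applying the claim repeatedly, starting from $\Gamma$, and listing the edges $e$ in reverse order, we get $\nu\geq N$ from Corollary \ref{sumweights}.

If a component of $\Sigma$ is a full circle, take it as $B$. Otherwise consider the branches of least level that are not full circles. There is at least one, since a full circle is now attached to another branch of the same level. Follow such branches through vertices that are plain in $\Sigma$. The path cannot close up, so we find such a branch $B$ with at most one extremity of type (d) in the following list. Here $u$ is an extremity of $B$, and valences refer to $\Sigma$.
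\begin{enumerate}[(a)]
\item The half-edge of $B$ at $u$ is not full. Then no half-edge of $\Sigma$ at $u$ is full, because $B$ has least level.
\item The half-edge of $B$ is full, $u$ has valence two, and the other half-edge is not full.
\item The vertex $u$ is plain and carries a loop.
\item The vertex $u$ is plain and carries no loop.
\end{enumerate}
In all cases $\Sigma'$ is a core. At an extremity of type (a), (b) or (c), the other branches are unaffected. At one of type (d), two distinct branches merge. So $n(\Sigma)-n(\Sigma')$ is $2$ if (d) occurs, and $1$ otherwise.

A reduced path arriving at $u$ along $B$ can re-enter $B$ at $u$. In case (a) it backtracks, and in case (c) it goes around the loop. In cases (b) and (d) it turns around in $\Sigma'$, where the component of $u$ is not a full circle. This gives a circuit in $\Sigma$ that crosses $B$. In case (d) the excursion can start and end with either one of the two other edges at $u$, so the edge of $B$ at $u$ has weight $2$.
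\end{proof}

An edge can have weight $2$ in one simplex but not in a nearby one. Exploiting this for many edges in succession, we find spaces that need degree almost $2N$.

Fix $k\geq2$, $r\geq1$ and distinct primes $q,p_1,\dots,p_k$. Let $G$ be the fundamental group of a star of finite groups with center $C=\Z/(p_1\cdots p_k)$. The leaves are the groups $P_j=\Z/p_j^{r+1}$, attached along $\Z/p_j$, and $Q=\Z/q$, attached along the trivial group. Let $\D_{k,r}$ consist of the minimal trees with finite vertex stabilizers in which the order of each edge stabilizer divides some $p_j^r$.

\begin{prop}\label{sharp}
For $\D_{k,r}$ we have $kr\leq N\leq(k+1)r+2$, and every potential has degree at least $2kr$.
\end{prop}

\begin{proof}
Every quotient $\Gamma$ is a tree, since $G$ is generated by torsion. The maximal finite subgroups are the conjugates of $C,P_j,Q$. They fix no edge, so they determine vertices $v_C,v_j,v_Q$ of $\Gamma$. These include all leaves of $\Gamma$, and the order of the group of any other point divides some $p_j^r$.

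For $t\geq1$, all subgroups of order $p_j^t$ are conjugate. So the points of $\Gamma$ whose groups have order divisible by $p_j^t$ form the image of a fixed set. If nonempty, this is a subtree containing $v_j$, and for $t=1$ it also contains $v_C$. Hence the arcs $[v_C,v_j]$ meet only at $v_C$, and $\Gamma$ is their union with one more arc starting at $v_Q$. The orders of the groups are nondecreasing along the interior of each of these $k+1$ arcs. So the last arc has at most $r+1$ edges, and each of the others has at most $r$, apart from one subdivision where the last is attached. Thus $N\leq(k+1)r+2$.

Now let $\Gamma$ be the defining star, with the edge to $P_j$ replaced by a path $e_{j1},\dots,e_{jr}$ whose groups have orders $p_j,\dots,p_j^r$. This shows that $N\geq kr$. Give these edges length $L$, and give the edge $f$ to $Q$ length $1$. Shorten the $e_{jt}$ to length $1$ one at a time, in order of increasing $t$.

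When it is the turn of $e=e_{jt}$, compare $\Gamma$ with the following graph $\Gamma^*$. At the end of $e$ nearer the center, insert an edge $a$ with the same group as $e$. At the new vertex between $a$ and $e$, attach an edge $b$ with this group too. Then slide $f$ from the center to the free end of $b$. Give $a$ and $b$ length $1$.

The edge $f$ has slid over at most $r+1$ edges, all of length $1$. So there are $(r+2)$-Lipschitz equivariant maps in both directions between the two trees, both before and after $e$ is shortened. By (\ref{lip}), the corresponding values of $\Phi$ differ by $O(1)$.

In $\Gamma^*$ the edge $e$ has weight $2$ relative to the other edges of length $L$. For $\alpha_a$ go back and forth between the far end of $e$ and the center, and for $\alpha_b$ between the far end of $e$ and the leaf $Q$. So each of the $kr$ steps decreases $\Phi$ by at least $2\log L-O(1)$. The total drop is at most $\nu\log L$, and hence $\nu\geq2kr$.
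\end{proof}

\section{Applications}

We first put the pieces together.

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{dictionary}, solutions of (\ref{main}) correspond to potentials of degree $A+1$. Since $d\geq0$ on $\X$, the constant $A$ may always be increased.

If $N<\infty$, then $h<\infty$ by Proposition \ref{infinite}. Theorem \ref{upper} and Proposition \ref{finite} then give (\ref{main}) with $A=2M-1\leq2N+1=2\dim\X+3$. This proves (i). Part (ii) is Theorem \ref{lower}. Part (iii) follows from Proposition \ref{finite} and Theorem \ref{heightone}. For (iv), Proposition \ref{sharp} gives
\[ \frac{A}{\dim\X}\geq\frac{2kr-1}{(k+1)r+1}, \]
and the right side tends to $2$ as $k\to\infty$.
\end{proof}

\begin{cor}\label{freeprod}
Let $G=G_1*\dots*G_k*F_n$ be finitely generated, with $k,n\geq0$ and all $G_j$ nontrivial. Let $\X$ be the space of trees with trivial edge stabilizers whose nontrivial vertex stabilizers are the conjugates of the $G_j$. If $\X$ is irreducible, the least $A$ for which (\ref{main}) has a solution is $3n+2k-4$.
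\end{cor}

\begin{proof}
Here $h=1$. A graph with the largest number of edges has rank $n$, has $k$ leaves and is otherwise trivalent. So $N=3n+2k-3$.
\end{proof}

For $\phi\in\Out(\X)$ define the {\it stretch factor} by $\log\lambda(\phi)=\lim_{j\to\infty}d(x,x\phi^j)/j$. The limit exists by subadditivity and does not depend on $x\in\X$.

\begin{theorem}\label{HMthm}
If $\dim\X<\infty$, then every $\phi\in\Out(\X)$ satisfies
\[ \log\lambda(\phi^{-1})\leq(2\dim\X+3)\log\lambda(\phi). \]
\end{theorem}

\begin{proof}
Since $\Psi$ is invariant, $d(x,x\phi^{-j})=d(x\phi^j,x)\leq(2\dim\X+3)\,d(x,x\phi^j)$. Divide by $j$ and let $j\to\infty$.
\end{proof}

This applies to every automorphism of a virtually nonabelian free group, acting on the space of trees with finite stabilizers. That space has finite height, because the finite subgroups have bounded order.

It also applies to every automorphism of a nonelementary generalized Baumslag--Solitar group that contains no $BS(1,n)$ with $n\geq2$. For such a group, $\Out(G)$ acts on the space of trees with infinite cyclic stabilizers with finitely many orbits of simplices (\cite[Proposition 8.6]{GL}; see also \cite{Me}). By contrast, in $BS(2,4)$ an edge group is properly contained in a conjugate. So the corresponding space has infinite height, and (\ref{main}) fails on it.

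Let $\X_{\geq\eps}$ be the set of trees in $\X$ in which every hyperbolic element has translation length at least $\eps$. The next statement needs no cocompactness assumption.

\begin{theorem}\label{thick}
If $\dim\X<\infty$, there is a constant $B$, depending only on $\eps$ and $\dim\X$, such that
\[ d(y,x)\leq(2\dim\X+3)\,d(x,y)+B\qquad\text{for all }x,y\in\X_{\geq\eps}. \]
\end{theorem}

\begin{proof}
We bound the potential of Definition \ref{defPhi} on $\X_{\geq\eps}$. Taking $Z=\Gamma$ in (\ref{F}) shows that $s_{ij}\leq1$.

Suppose $\kappa_i(Z)>\kappa_i(Y_i)$. Then the edges of $Z\setminus Y_i$ contain a cycle of $\Lambda_i$, a circle of $\Gamma$, or an arc joining two points of $Y_i$. In each case they contain a circle of $\Gamma$, or an arc that is non-full at both extremities. So they carry a circuit of length at most $2|Z\setminus Y_i|$, and $|Z\setminus Y_i|\geq\eps/2$.

Hence $F_i(x,s)=m_is$ for $s\leq\eps/(2M)$, that is, $s_{ij}\geq\eps/(2M)$. So $\Phi$ varies by at most $2M\log(2M/\eps)$ on $\X_{\geq\eps}$, and $M\leq\dim\X+2$.
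\end{proof}

On Outer space the additive constant can be removed at the cost of a larger multiplicative one \cite{AB}. Example \ref{ex1} shows that this is impossible in general.

\end{document}
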